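\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{pop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Rm}{\prescript{-}{}{\R}}

\title[A short proof of a Lorentzian splitting theorem]{A short proof of the splitting theorem for non-positively curved Lorentzian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barton, Beran, Che, Gieger, R\"ohrig and Rott showed that, under a global non-positive timelike curvature bound, the lines parallel to a given timelike line fill out a Lorentzian product with $\CAT(0)$ fibre. We give a short, self-contained proof based on the Busemann function and one quadratic comparison inequality. It needs no angles, no first variation formula and no rigidity results for triangles or quadrangles.
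\bigskip

\noindent
\emph{Keywords:} Lorentzian length spaces, splitting theorems, Busemann functions, parallel lines, $\CAT(0)$ spaces
\medskip

\noindent
\emph{MSC2020:} 53C23, 53C50, 51K10, 53B30
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complete geodesic line, combined with a curvature bound, often forces a space to be a product. For non-negatively curved Riemannian manifolds this was shown by Toponogov \cite{Top59} and Cheeger--Gromoll \cite{CG71}. Versions for spacetimes followed in \cite{BEMG85,Esc88,Gal89,New90}, and one for the Lorentzian length spaces of Kunzinger--S\"amann \cite{KS18} in \cite{BORS23}.

Under an upper curvature bound a single line is not enough, as the hyperbolic plane shows. What splits in a $\CAT(0)$ space is the union of all lines parallel to the given one, see \cite[Theorem~II.2.14]{BH99} and \cite[Theorem~9.2.31]{BBI01}. The Lorentzian counterpart is due to Barton, Beran, Che, Gieger, R\"ohrig and Rott \cite[Theorem~6.6]{BBCGRR}, whose notion of parallelism has since been used to construct a timelike ideal boundary \cite{BCP26}. The purpose of this note is to give a simpler proof of their theorem.

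Besides the curvature bound, the proof in \cite{BBCGRR} uses three properties of the space $X$ that are not repeated in the statement of the theorem there.
\begin{itemize}
\item[(T)] Points with $0<\tau(x,y)<\infty$ are joined by a \emph{timelike} geodesic.
\item[(U)] Any two geodesics joining such points have the same image.
\item[(C)] The causal relation $\leq$ is closed in $X\times X$.
\end{itemize}
Property (T) is used there whenever the sides of a triangle are parametrized with constant speed. Property (U) is recalled in \cite[Section~2]{BBCGRR} from \cite[Theorem~4.7]{BNR25}, where it is derived from the curvature bound for strongly causal and regular spaces. Property (C) is a hypothesis of the flat strip lemma \cite[Lemma~6.5]{BBCGRR}. The theorem becomes false if any one of the three is dropped (Remark~\ref{rem:assumptions}), so we list them explicitly. In short, the result is the following.

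\begin{thm}\label{thm:intro}
Let $X$ be a Lorentzian pre-length space with timelike curvature globally bounded above by $0$ that satisfies \textup{(T)}, \textup{(U)} and \textup{(C)}. Let $\gamma$ be a complete timelike line. Then the complete timelike lines weakly parallel to $\gamma$, taken up to shifts of the parameter, form a $\CAT(0)$ space $S$, and their union is isometric to the Lorentzian product $\Rm\times S$.
\end{thm}

The full statement is Theorem~\ref{thm:main}. It also shows that the product formula for $\tau$ follows from the curvature bound alone, and that each of (T), (U), (C) is responsible for one further conclusion.

The proof in \cite{BBCGRR}, which is the only one we know of, runs through angles. A first variation formula and the triangle inequalities for angles lead to rigidity theorems for triangles and then for quadrangles. Flat quadrangles are assembled into flat strips, a separate argument synchronises the strips, and the curvature bound is passed to $S$ by means of the theory of generalised cones \cite{AGKS23}.

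We use none of these steps. Instead, we parametrize all parallel lines by the Busemann function $b$ of $\gamma$ and consider, for $x\ll y$,
\[
D(x,y)=(b(y)-b(x))^2-\tau(x,y)^2 .
\]
In a product this would be the squared distance in the fibre. Triangle comparison gives an inequality for $D$ that has the form of the $\CAT(0)$ inequality (Lemma~\ref{lem:key}). The main observation is that, applied to a single midpoint, this inequality bounds $D$ on any pair of parallel lines. Applied along the lines, it then makes $D$ constant on timelike related pairs, which is the product formula (Proposition~\ref{pop:two}). Applied across the lines, it produces the geodesics of $S$ together with their $\CAT(0)$ inequality (Proposition~\ref{pop:between}).

Several ingredients are borrowed. The convexity of Busemann functions and the constancy of bounded convex functions are standard tools in $\CAT(0)$ geometry \cite[Chapters~II.2 and~II.8]{BH99}, and the latter is also used in \cite[Lemma~6.2]{BBCGRR}. Synchronising lines by a Busemann function is familiar from lower curvature bounds \cite{BORS23}. Our $D$ is a Lorentzian version of the expression $d(x,y)^2-|F(x)-F(y)|^2$ that Lytchak--Schroeder \cite{LS07} attach to an affine map $F$. Lemma~\ref{lem:comparison} is the Lorentzian form of the Bruhat--Tits inequality \cite{BT72}; such concavity formulations of timelike curvature bounds are studied in \cite{BKR24}.

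\section{Preliminaries}

This section fixes the terminology, which follows \cite{KS18,BBCGRR}, and records the one comparison inequality that we need.

A \emph{Lorentzian pre-length space} is a metric space $X$ with a reflexive and transitive relation $\leq$, a transitive relation $\ll$ contained in $\leq$, and a lower semi-continuous function $\tau\colon X\times X\to[0,\infty]$. One requires that $\tau(x,y)>0$ if and only if $x\ll y$, and that the \emph{reverse triangle inequality} $\tau(x,z)\geq\tau(x,y)+\tau(y,z)$ holds for $x\leq y\leq z$. In particular, $x\leq y\ll z$ and $x\ll y\leq z$ both imply $x\ll z$. We put $\tau_s(x,y)=\max\{\tau(x,y),\tau(y,x)\}$ and call $x,y$ \emph{timelike related} if $\tau_s(x,y)>0$.

Curves are continuous. A curve $\sigma$ is \emph{causal} (resp.\ \emph{timelike}) if $\sigma(s)\leq\sigma(t)$ (resp.\ $\sigma(s)\ll\sigma(t)$) for $s<t$. A \emph{geodesic} is a causal curve whose $\tau$-length realises $\tau$, that is, one along which the reverse triangle inequality is an equality. We write $[x,y]$ for any geodesic between $x$ and $y$, whichever of the two comes first. If curves are required to have locally Lipschitz reparametrizations, nothing below changes, since the proof only constructs concatenations of geodesics.

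\begin{dfn}[Global non-positive timelike curvature]
We say that $X$ has \emph{timelike curvature globally bounded above by $0$} if the following hold.
\begin{enumerate}[label=(\roman*)]
\item The set $\{\tau<\infty\}$ is open and $\tau$ is continuous on it.
\item Points with $0<\tau(x,y)<\infty$ are joined by a geodesic.
\item Consider a geodesic triangle with vertices $x\ll y\ll z$, where $\tau(x,z)<\infty$, and a triangle with the same side lengths in the Minkowski plane $\R^{1,1}$. If $p,q$ lie on the first triangle and $\bar p,\bar q$ are the corresponding points of the second, then $\tau(p,q)\geq\tau(\bar p,\bar q)$.
\end{enumerate}
\end{dfn}

From now on $X$ denotes such a space. Let $0<\tau_s(x,y)<\infty$ and $\lambda\in(0,1)$. A \emph{$\lambda$-point} of $[x,y]$ is a point $m$ on it with $\tau_s(x,m)=\lambda\tau_s(x,y)$. It lies chronologically between $x$ and $y$. By continuity of $\tau$, such points exist, and if $[x,y]$ is timelike it can be parametrized by $\tau$-arclength.

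\begin{dfn}[Lines and parallelism]
A \emph{complete timelike line}, or \emph{line} for short, is a curve $\alpha\colon\R\to X$ with $\tau(\alpha(s),\alpha(t))=t-s$ for all $s\leq t$. Two lines $\alpha,\beta$ are \emph{weakly parallel} if, for some $k\geq0$,
\begin{equation}\label{eq:weak}
\alpha(t-k)\leq\beta(t)\leq\alpha(t+k)\qquad\text{for all }t\in\R .
\end{equation}
They are \emph{synchronised parallel} with \emph{spacelike distance} $c\geq0$ if, for $s<t$, each of the relations $\alpha(s)\leq\beta(t)$ and $\beta(s)\leq\alpha(t)$ is equivalent to $t-s\geq c$, and in that case both pairs have time separation $\sqrt{(t-s)^2-c^2}$.
\end{dfn}

Condition \eqref{eq:weak} is symmetric in $\alpha$ and $\beta$, and adding constants shows that weak parallelism is transitive. After increasing $k$, we may replace $\leq$ by $\ll$ in \eqref{eq:weak}. For weakly parallel lines we set
\begin{equation}\label{eq:dS}
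d_S(\alpha,\beta)=\inf\{(t-s)/2:\beta(s)\leq\alpha(0)\leq\beta(t)\} .
\end{equation}

\begin{dfn}[Products and embeddings]
Let $(Y,d)$ be a metric or pseudometric space. In the \emph{Lorentzian product} $\Rm\times Y$ one has $(s,x)\leq(t,y)$ if and only if $t-s\geq d(x,y)$. The time separation is $\sqrt{(t-s)^2-d(x,y)^2}$ for such pairs and $0$ for all others. A map $f$ is \emph{$\tau$-preserving} if $\tau(f(p),f(q))=\tau(p,q)$ for all $p,q$, and \emph{causality-preserving} if $f(p)\leq f(q)$ is equivalent to $p\leq q$. An injective map with both properties is an \emph{isometric embedding}, and a bijective one is an \emph{isometry}.
\end{dfn}

A geodesic metric space is $\CAT(0)$ if, in every geodesic triangle, the distance from a vertex to a point of the opposite side is at most the corresponding distance in the Euclidean comparison triangle, cf.\ \cite[Proposition~II.1.7]{BH99}. Completeness is not part of the definition.

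Every quadratic form $Q$ on a real vector space satisfies
\begin{equation}\label{eq:Q}
Q((1-\lambda)v+\lambda w)=(1-\lambda)Q(v)+\lambda Q(w)-\lambda(1-\lambda)Q(w-v) .
\end{equation}
We will use this identity in $\R^{1,1}$, in $\R$ and in $\R^2$.

\begin{lem}[Quadratic comparison]\label{lem:comparison}
Let $p,x,y\in X$ be pairwise timelike related, in any order, with finite time separations. If $m$ is a $\lambda$-point of $[x,y]$, then
\begin{equation}\label{eq:comparison}
\tau_s(p,m)^2\geq(1-\lambda)\tau_s(p,x)^2+\lambda\tau_s(p,y)^2-\lambda(1-\lambda)\tau_s(x,y)^2 .
\end{equation}
\end{lem}

\begin{proof}
In a comparison triangle we have $\bar m=(1-\lambda)\bar x+\lambda\bar y$. Apply \eqref{eq:Q} to $Q(v)=v_0^2-v_1^2$ and the vectors $\bar x-\bar p$ and $\bar y-\bar p$. It shows that the right hand side of \eqref{eq:comparison} equals $Q(\bar m-\bar p)$, and $Q(\bar m-\bar p)\leq\tau_s(\bar p,\bar m)^2\leq\tau_s(p,m)^2$.
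\end{proof}

\section{The Busemann function}

In this section we choose the time coordinate of the splitting and rewrite \eqref{eq:comparison} in terms of it. Fix a line $\gamma$ and let
\[
W=\{x\in X:\gamma(-R)\ll x\ll\gamma(R)\text{ for some }R>0\} .
\]
This set contains every line weakly parallel to $\gamma$ and every geodesic with endpoints in $W$. For $x,y\in W$ and large $R$ we have $\tau(x,y)\leq2R$, so $\tau$ is finite on $W\times W$. If $\gamma(-R)\ll x\ll\gamma(R)$, the reverse triangle inequality shows that $T-\tau(x,\gamma(T))$ is non-increasing for $T\geq R$ and bounded below by $-R$. Hence the \emph{Busemann function}
\[
b\colon W\to\R,\qquad b(x)=\lim_{T\to\infty}\bigl(T-\tau(x,\gamma(T))\bigr),
\]
is well defined. Clearly $b(\gamma(t))=t$.

\begin{lem}[Properties of the Busemann function]\label{lem:busemann}
Let $x,y\in W$ with $x\ll y$.
\begin{enumerate}[label=\textup{(\roman*)}]
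\item\label{it:steep} We have $b(y)-b(x)\geq\tau(x,y)>0$. In particular, $\tau_s(x,y)=\tau(x,y)$.
\item\label{it:convex} If $m$ is a $\lambda$-point of $[x,y]$, then $b(m)\leq(1-\lambda)b(x)+\lambda b(y)$.
\item\label{it:normal} If the line $\alpha$ is weakly parallel to $\gamma$, then $b(\alpha(t))-t$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
For \ref{it:steep}, let $T\to\infty$ in $\tau(x,\gamma(T))-\tau(y,\gamma(T))\geq\tau(x,y)$.

For \ref{it:convex}, take $p=\gamma(T)$ in \eqref{eq:comparison} and insert $\tau(z,\gamma(T))^2=T^2-2Tb(z)+o(T)$ for $z=m,x,y$. The terms $T^2$ cancel. Now divide by $-2T$ and let $T\to\infty$.

The function in \ref{it:normal} is convex on $\R$ by \ref{it:convex}. It is bounded by \ref{it:steep}, because $\gamma(t-k)\ll\alpha(t)\ll\gamma(t+k)$ for some $k$ and all $t$. Hence it is constant.
\end{proof}

We call a line $\alpha$ \emph{normalised} if it is weakly parallel to $\gamma$ and $b(\alpha(t))=t$ for all $t$. By \ref{it:normal}, every line weakly parallel to $\gamma$ has exactly one normalised shift. For $x,y\in W$ we define
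\[
D(x,y)=(b(y)-b(x))^2-\tau_s(x,y)^2 .
\]
This function is symmetric, is non-negative by \ref{it:steep}, and vanishes when $x$ and $y$ lie on the same normalised line.

\begin{lem}[Comparison for $D$]\label{lem:key}
Let $p,x,y\in W$ be pairwise timelike related, let $m$ be a $\lambda$-point of $[x,y]$, and put $u=(1-\lambda)b(x)+\lambda b(y)$. Then
\begin{equation}\label{eq:key}
(u-b(p))^2-\tau_s(p,m)^2\leq(1-\lambda)D(p,x)+\lambda D(p,y)-\lambda(1-\lambda)D(x,y) .
\end{equation}
The left hand side equals $D(p,m)$ if $b(m)=u$, and it is non-negative if $p\ll x\ll y$.
\end{lem}

\begin{proof}
Write down \eqref{eq:Q} for $Q(r)=r^2$, $v=b(x)-b(p)$ and $w=b(y)-b(p)$, and subtract \eqref{eq:comparison}. If $p\ll x\ll y$, then $p\ll m$, and Lemma~\ref{lem:busemann} gives $\tau_s(p,m)\leq b(m)-b(p)\leq u-b(p)$.
\end{proof}

\section{Parallel lines}

We first compute the time separation between two normalised lines, and then construct the lines lying between them.

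\begin{pop}[Product formula]\label{pop:two}
Let $\alpha,\beta$ be normalised lines. There is a number $c\geq0$ such that $D=c^2$ on all timelike related pairs consisting of a point of $\alpha$ and a point of $\beta$, and
\begin{equation}\label{eq:product}
\tau(\alpha(s),\beta(t))=\tau(\beta(s),\alpha(t))=
\begin{cases}
\sqrt{(t-s)^2-c^2}&\text{if }t-s>c,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
If $\alpha(s)\leq\beta(t)$ or $\beta(s)\leq\alpha(t)$, then $t-s\geq c$. Finally, $d_S(\alpha',\beta')=c$ for all shifts $\alpha'$ of $\alpha$ and $\beta'$ of $\beta$.
\end{pop}

\begin{proof}
Choose $k$ with $\alpha(t-k)\ll\beta(t)\ll\alpha(t+k)$ for all $t$. Put $E(s,t)=D(\alpha(s),\beta(t))$, and let $A$ be the set of all $(s,t)$ for which $\alpha(s)$ and $\beta(t)$ are timelike related. It contains every pair with $|t-s|\geq k$.

\underline{Step 1:} \emph{$E\leq2k^2$ on $A$.} Let $(s,t)\in A$. By the symmetry between $\alpha$ and $\beta$ we may assume that $x=\beta(t)\ll y=\alpha(s)$. The point $p=\alpha(t-k)$ satisfies $p\ll x$, $D(p,x)\leq k^2$ and $D(p,y)=0$. Thus Lemma~\ref{lem:key} with $\lambda=\frac12$ gives
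\[
0\leq\tfrac12k^2-\tfrac14E(s,t) .
\]

\underline{Step 2:} \emph{$E$ is constant on $A$.} Let $(s,t)\in A$ and $s'\neq s$, and define $s_\lambda$ by $s'=(1-\lambda)s+\lambda s_\lambda$. As $\lambda\searrow0$ we have $|s_\lambda|\to\infty$, so eventually $(s_\lambda,t)\in A$. Apply Lemma~\ref{lem:key} to $p=\beta(t)$ and the segment of $\alpha$ between $x=\alpha(s)$ and $y=\alpha(s_\lambda)$, with $m=\alpha(s')$. Here $b(m)=u$, so Step~1 and $D(x,y)=0$ yield
\[
E(s',t)\leq(1-\lambda)E(s,t)+2\lambda k^2 .
\]
Letting $\lambda\searrow0$, we obtain
\begin{equation}\label{eq:max}
E(s',t)\leq E(s,t)\qquad\text{for all }(s,t)\in A\text{ and }s'\in\R .
\end{equation}
If also $(s',t)\in A$, we may exchange $s$ and $s'$ and get equality. The same holds in the second variable. So for $(s,t),(s',t')\in A$ and large $T$,
\[
E(s,t)=E(T,t)=E(T,t')=E(s',t') .
\]
We write this common value as $c^2$ with $c\geq0$.

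\underline{Step 3:} \emph{Conclusion.} For $(s,t)\in A$ we have $(t-s)^2-c^2=\tau_s(\alpha(s),\beta(t))^2>0$. For $(s,t)\notin A$, inequality \eqref{eq:max} gives $(t-s)^2=E(s,t)\leq E(t+k,t)=c^2$. Hence $A=\{|t-s|>c\}$. Of two timelike related points, the earlier one has the smaller value of $b$, and \eqref{eq:product} follows.

If $\alpha(s)\leq\beta(t)$, then $\alpha(s)\ll\beta(t+\varepsilon)$ for all $\varepsilon>0$, so $t-s\geq c$, and likewise with $\alpha$ and $\beta$ exchanged. Thus, for any $a\in\R$, the relations $\beta(s)\leq\alpha(a)\leq\beta(t)$ force $s\leq a-c$ and $t\geq a+c$, and they hold when both inequalities are strict. The infimum of $(t-s)/2$ over these pairs is therefore $c$, independently of $a$ and of shifts of $\beta$.
\end{proof}

\begin{pop}[Intermediate lines]\label{pop:between}
Assume \textup{(T)}. Let $\alpha,\beta$ be normalised lines and $\lambda\in(0,1)$. Then there is a normalised line $\mu$ such that, for every normalised line $\eta$,
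\begin{equation}\label{eq:CN}
d_S(\eta,\mu)^2\leq(1-\lambda)d_S(\eta,\alpha)^2+\lambda d_S(\eta,\beta)^2-\lambda(1-\lambda)d_S(\alpha,\beta)^2 .
\end{equation}
\end{pop}

\begin{proof}
Denote the right hand side of \eqref{eq:CN} by $\Phi(\eta)$, put $c=d_S(\alpha,\beta)$, and fix $k>c$. For $n\in\mathbb Z$ let
\[
x_n=\alpha(2nk),\qquad y_n=\beta((2n+1)k),\qquad u_n=(2n+\lambda)k .
\]
By \eqref{eq:product}, these points form a zigzag $x_n\ll y_n\ll x_{n+1}$. Let $m_n$ be a $\lambda$-point of $[x_n,y_n]$. We will show that the points $m_n$ lie on a line.

Let $p$ be a point of a normalised line $\eta$ with $p\ll x_n$. By \eqref{eq:key} and Proposition~\ref{pop:two},
\[
(u_n-b(p))^2-\tau(p,m_n)^2\leq\Phi(\eta) .
\]
For $p=\eta(-T)$ with $T$ large, Lemma~\ref{lem:busemann}\ref{it:steep} turns this into $(u_n+T)^2-(b(m_n)+T)^2\leq\Phi(\eta)$. Letting $T\to\infty$ gives $b(m_n)\geq u_n$, and so $b(m_n)=u_n$ by Lemma~\ref{lem:busemann}\ref{it:convex}. The last display therefore says that
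\begin{equation}\label{eq:Phi}
D(p,m_n)\leq\Phi(\eta)\qquad\text{for all $p$ on $\eta$ with }p\ll x_n .
\end{equation}

Let $i<n$. Two instances of \eqref{eq:Phi} are $D(x_i,m_n)\leq\Phi(\alpha)=\lambda^2c^2$ and $D(y_i,m_n)\leq\Phi(\beta)=(1-\lambda)^2c^2$. Applying Lemma~\ref{lem:key} to the vertex $m_n$ and the side $[x_i,y_i]$, we get
\[
0\leq D(m_n,m_i)\leq(1-\lambda)\lambda^2c^2+\lambda(1-\lambda)^2c^2-\lambda(1-\lambda)c^2=0 .
\]
Since $m_i\ll m_n$, this means that $\tau(m_i,m_n)=u_n-u_i$.

By (T), we can join each $m_n$ to $m_{n+1}$ by a geodesic parametrized by $\tau$-arclength on $[u_n,u_{n+1}]$. Let $\mu\colon\R\to X$ be the concatenation. The reverse triangle inequality gives $\tau(\mu(s),\mu(t))\geq t-s$ for $s\leq t$. A strict inequality would give $\tau(m_i,m_n)>u_n-u_i$ whenever $u_i<s\leq t<u_n$, so $\mu$ is a line.

For $t\in[u_n,u_{n+1}]$ we have
\[
\alpha(t-4k)\leq x_n\leq\mu(t)\leq x_{n+2}\leq\alpha(t+4k) .
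\]
Thus $\mu$ is weakly parallel to $\alpha$, and hence to $\gamma$. It is normalised because $b(\mu(u_0))=u_0$. Finally, given $\eta$, pick $p\ll x_0$ on $\eta$. Then $d_S(\eta,\mu)^2=D(p,m_0)\leq\Phi(\eta)$ by Proposition~\ref{pop:two} and \eqref{eq:Phi}.
\end{proof}

\section{Splitting theorem}

It remains to read off the theorem from the two propositions.

\begin{thm}[Splitting along parallel lines]\label{thm:main}
Let $X$ be a Lorentzian pre-length space with timelike curvature globally bounded above by $0$, and let $\gamma$ be a complete timelike line. Let $S$ be the set of complete timelike lines weakly parallel to $\gamma$, modulo shifts of the parameter. Then \eqref{eq:dS} is independent of the representatives and defines a pseudometric $d_S$ on $S$, and the map
\[
f\colon\Rm\times S\to X,\qquad f(t,[\alpha])=\alpha(t)\quad\text{with $\alpha$ normalised},
\]
is $\tau$-preserving. Moreover:
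\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:U} Under \textup{(U)}, $d_S$ is a metric and $f$ is injective.
\item\label{it:C} Under \textup{(C)}, $f$ is causality-preserving. The normalised representatives are synchronised parallel to $\gamma$ and to each other, with spacelike distance $d_S$, and no other representative is synchronised parallel to $\gamma$.
\item\label{it:T} Under \textup{(T)}, $(S,d_S)$ is a $\CAT(0)$ space once points at distance $0$ are identified.
\end{enumerate}
In particular, if all three properties hold, then $S$ is a $\CAT(0)$ space and $f$ is an isometric embedding with image $\bigcup_{[\alpha]\in S}\alpha(\R)$. If these lines cover $X$, then $f$ is an isometry from $\Rm\times S$ onto $X$.
\end{thm}

\begin{proof}
We identify $S$ with the set of normalised lines, one of which is $\gamma$. By Proposition~\ref{pop:two}, $d_S$ is independent of the representatives, finite, non-negative and symmetric, and it vanishes on the diagonal. If $r>d_S(\alpha,\eta)$ and $r'>d_S(\eta,\beta)$, then $\alpha(0)\ll\eta(r)\ll\beta(r+r')$, so $r+r'>d_S(\alpha,\beta)$. This proves the triangle inequality. Formula \eqref{eq:product} says that $f$ is $\tau$-preserving. Now let $\alpha,\beta\in S$ and $c=d_S(\alpha,\beta)$.

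\ref{it:U} Suppose that $c=0$. By \eqref{eq:product}, geodesics from $\alpha(t-1)$ to $\beta(t)$ and from $\beta(t)$ to $\alpha(t+1)$ both have length $1$, so they concatenate to a geodesic. By (U), the point $\beta(t)$ lies on $\alpha$, and applying $b$ gives $\beta(t)=\alpha(t)$. Hence $d_S$ is a metric. If $\alpha(s)=\beta(t)$ for some $s,t$, then applying $b$ gives $s=t$, and the relation $\alpha(s)\leq\beta(s)$ forces $c=0$. So $f$ is injective.

\ref{it:C} We know that $\alpha(s)\leq\beta(t)$ holds for $t-s>c$ and fails for $t-s<c$. By (C) and the continuity of $\beta$, it also holds for $t-s=c$. Thus $f$ is causality-preserving, and by \eqref{eq:product} the lines $\alpha,\beta$ are synchronised parallel with spacelike distance $c$. If a representative $\alpha'$ is synchronised parallel to $\gamma$ with spacelike distance $r$, then $b(\alpha'(0))=\lim_{T\to\infty}(T-\sqrt{T^2-r^2})=0$, so $\alpha'$ is normalised.

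\ref{it:T} Let $\mu_\lambda$ be the line given by Proposition~\ref{pop:between}, and put $\mu_0=\alpha$ and $\mu_1=\beta$. Taking $\eta=\alpha$ and $\eta=\beta$ in \eqref{eq:CN} gives $d_S(\mu_\lambda,\alpha)\leq\lambda c$ and $d_S(\mu_\lambda,\beta)\leq(1-\lambda)c$. If $\kappa\in[0,1]$ and $\eta$ is any line in $S$ with $d_S(\eta,\alpha)\leq\kappa c$ and $d_S(\eta,\beta)\leq(1-\kappa)c$, then \eqref{eq:CN} gives
\[
d_S(\eta,\mu_\lambda)^2\leq\bigl((1-\lambda)\kappa^2+\lambda(1-\kappa)^2-\lambda(1-\lambda)\bigr)c^2=(\kappa-\lambda)^2c^2 .
\]
The case $\eta=\mu_\kappa$ shows that $\lambda\mapsto\mu_\lambda$ is $c$-Lipschitz on $[0,1]$, hence a geodesic from $\alpha$ to $\beta$. The case $\kappa=\lambda$ shows that it is the only one, once points at distance $0$ are identified. By \eqref{eq:Q} in the Euclidean plane, the right hand side of \eqref{eq:CN} equals $|\bar\eta-\bar\mu_\lambda|^2$ in a comparison triangle for $\eta,\alpha,\beta$. So \eqref{eq:CN} is the $\CAT(0)$ inequality.
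\end{proof}

\begin{rem}[Flat strips]
The flat strip lemma \cite[Lemma~6.5]{BBCGRR} is now a consequence of the theorem: restrict $f$ to the product of $\R$ with the geodesic of $S$ joining two given lines.
\end{rem}

\begin{rem}[On the assumptions]\label{rem:assumptions}
Each of the following spaces has exactly two of the properties (T), (U), (C) and violates the conclusion that Theorem~\ref{thm:main} attaches to the third. In each of them, $\tau$ and $\ll$ are pulled back by a continuous $\leq$-monotone map to $\R^{1,1}$, and timelike related points are joined by geodesics. The image of a triangle is then a comparison triangle for it, so the curvature bound holds with equality.
\begin{enumerate}[label=(\alph*)]
\item \emph{Without \textup{(C)}.} Take $\R^{1,1}$ with its usual $\tau$, but let $p\leq q$ mean that $p\ll q$ or $p=q$. For distinct vertical lines $\alpha,\beta$ the set $\{t:\alpha(0)\leq\beta(t)\}$ is open, and no shift makes them synchronised parallel.

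\item \emph{Without \textup{(U)}.} Take $\R\times[0,1]$ with $\tau((s,x),(t,y))=\max\{t-s,0\}$, and let $(s,x)\leq(t,y)$ mean that $s\leq t$. The lines $t\mapsto(t,x)$ are pairwise disjoint and weakly parallel, but $d_S$ vanishes identically.

\item \emph{Without \textup{(T)}.} The function $h(t,x)=t/\max\{|t|,|x|\}$ is non-decreasing for the causal order on $\R^{1,1}\setminus\{0\}$. Let $X\subseteq\R^{1,1}\times\R$ be the union of its graph and the segment $\{0\}\times[-1,1]$, with the Euclidean metric. Put $\tau((p,r),(q,r'))=\tau(p,q)$, and let $(p,r)\leq(q,r')$ mean that $p\leq q$ and $r\leq r'$. The geodesics between timelike related points are the lifts of straight segments, and those passing over the origin contain the added segment as a null piece. Every vertical line of $\R^{1,1}$ lifts to a line in $X$, except the one through the origin, along which $h$ jumps from $-1$ to $1$. If $\gamma$ is one of these lifts, then $S$ is isometric to $\R\setminus\{0\}$, which is not geodesic.
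\end{enumerate}
\end{rem}

\end{document}
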